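# Large Deviations and Queueing Networks: Computing the Rate Function When No Formula Exists

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the identification of the rate function for Markovian queueing networks with feedback, assuming only the conditions under which Dupuis and Ellis proved that it exists. In every dimension, the local rate function is bounded on both sides by the value of an explicit finite convex program, with an error that decays as a power of the size of the program. In fixed dimension it can therefore be computed to within $\epsilon$ in time polynomial in $1/\epsilon$. Three examples limit what more can be asked. There is a seven dimensional network whose rate function is given by no finite dimensional variational formula. An algorithm polynomial in $\log(1/\epsilon)$ would imply P = PSPACE. Finally, it is undecidable whether the rate function agrees with the general upper bound of Dupuis, Ellis and Weiss at a given velocity.

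## 1 Introduction

A Markovian queueing network is a random walk in an orthant whose jump rates change whenever a queue empties. Dupuis and Ellis [6] showed that such a walk satisfies a sample path large deviation principle if its states communicate, and their proof was completed in [14]. The argument is subadditive and gives no means of evaluating the rate function. Atar and Dupuis [3] drew attention to the lack of a general method for networks with feedback in more than two dimensions. This paper gives such a method, and shows that it cannot take the form of a finite formula.

The known formulas depend on special structure. Two dimensional walks are treated in [15]. Jackson networks are treated in [3, 12], processor sharing in [3], and generalized Jackson networks in [16, 19]; see [20] for recent work on their optimal paths. The approach of [3] is to show that the finite dimensional upper bound of [7] is tight, using the regularity of a family of Skorokhod Problems. That bound is not tight in general [1, 4, 13].

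The closest earlier result is due to Ignatiouk-Robert [13, 14], who expressed the local rate function of any network through the convergence parameters of infinite matrices. These parameters are monotone limits of eigenvalues of finite matrices, so truncation approximates the rate function from one side. To our knowledge no general error bound has been available, and without one there is no way to know when to stop. There were also grounds for doubting that a computable bound exists. Gamarnik [10, 11] embedded counter machines in orthant walks and deduced that stationary decay rates cannot even be approximated. His walks do not satisfy the communication condition.

Our main result, Theorem 2, is that communication alone yields an error bound. With $d$ empty queues, truncating those queues at level $m$ changes the local rate function by $O(m^{-1/(4d)})$, with a computable constant. No stability is assumed, and no Skorokhod Problem is involved.

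The difficulty is that the cheapest way to keep several queues small need not be a stationary motion near zero. It may be a large cycle that visits many facets, and along each facet the remaining queues may follow smaller cycles of their own. Such a cycle cannot be cut off at level $m$. We show instead that it can be shrunk. The proof works with the dual object, a positive supersolution on the finite box. By induction on $d$, a magnified copy of this function controls all large excursions, even though the magnified copy is not itself a supersolution. Cutting long paths into pieces to obtain a rate in a subadditive limit is an idea familiar from Alexander's work [2] in homogeneous media.

The negative results are Theorems 3, 4 and 5. They use Gamarnik's encoding of counter machines by facets. The obstacle here is that communication forces the machine to make errors at a positive rate. For undecidability we overcome this with one additional queue, which cancels exactly the contribution of every run that contains an error.

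We do not determine the best exponent in Theorem 2, nor the least dimension in which the negative results hold. Networks that violate the communication condition, as many priority networks do, are not covered.

The paper is organized as follows. Section 2 describes the model and recalls the large deviation principle. Section 3 introduces the finite programs and derives the main theorem from a statement about nonnegative matrices, which is proved in Section 4. Section 5 contains the examples. Three routine proofs are given in the Appendix.

## 2 Background

### 2.1 The model and the large deviation principle

Let $X$ be a jump Markov process on $\mathbb Z_+^N$ that jumps from $x$ to $x+v$ at rate $r(x,v)$. We write $|\cdot|$ for the maximum norm, and set $I(x)=\{i:x_i=0\}$. A *facet* is a set on which $I(\cdot)$ is constant.

**Condition 1** *The rate $r(x,v)$ depends on $x$ only through $I(x)$. There is an integer $R\ge1$ such that it vanishes when $|v|>R$ or $x+v\notin\mathbb Z_+^N$.*

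**Condition 2** *There is an integer $K_0\ge1$ such that any state $x$ leads to any state $x'$ by at most $K_0|x-x'|$ jumps of positive rate.*

Both conditions are assumed throughout. We denote the rate on the facet $I(x)=I$ by $r_{I,v}$, the smallest positive rate by $r_*$, and the largest total jump rate by $q$.

For $K\subset\{1,\dots,N\}$, the *local model* has states $(y,z)\in\mathbb Z_+^K\times\mathbb Z^{K^c}$. Its rates are $r(y,v)=r_{I,v}$ with $I=\{i\in K:y_i=0\}$. We call $y$ the constrained part and $z$ the free part, and split a jump accordingly as $v=(\bar v,\hat v)$. The local model satisfies Condition 2, as one sees by translating the two states far in the free directions.

Let $q(y)=\sum_v r(y,v)$. For $\alpha\in\mathbb R^{K^c}$ define a nonnegative matrix on $\mathbb Z_+^K$ by

$$M_\alpha(y,y')=\sum_{v:\,y+\bar v=y'}r(y,v)e^{\langle\alpha,\hat v\rangle}+(q-q(y))\mathbf 1\{y=y'\}.$$

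If $(Y,Z)$ is the local process started at $(y,0)$, then

$$\mathcal P^t(\alpha;y,y')\doteq E\big[e^{\langle\alpha,Z(t)\rangle}\mathbf 1\{Y(t)=y'\}\big]=e^{-qt}e^{tM_\alpha}(y,y').$$

Set

$$\Lambda_K(\alpha)=\limsup_{t\to\infty}\frac1t\log\mathcal P^t(\alpha;y,y'),\qquad L_K(\beta)=\sup_\alpha\,[\langle\alpha,\beta\rangle-\Lambda_K(\alpha)].\tag{1}$$

The function $\Lambda_K$ is finite and convex, and does not depend on $y,y'$.

**Theorem 1 (Dupuis and Ellis [6], Ignatiouk-Robert [14, Theorem 3])** *The processes $X(nt)/n$ satisfy the sample path large deviation principle on $[0,T]$. The rate function is $\int_0^TL(\phi,\dot\phi)\,dt$ for absolutely continuous $\phi$ with the given initial value, and $\infty$ otherwise. Here $L(x,\beta)=L_K(\beta_{K^c})$ with $K=I(x)$.*

The identification problem is thus to evaluate the functions $L_K$. Let $\ell(a)=a\log a-a+1$. The general bound of [7], in the form given in [3, Lemma 1], is $L_K\ge\underline L_K$, where

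$$\underline L_K(\beta)=\inf\Big\{\sum_{I\subset K}\sum_v\rho_Ir_{I,v}\,\ell\Big(\frac{u_{I,v}}{r_{I,v}}\Big):\ \rho,u\ge0,\ \sum_I\rho_I=1,\ \sum_{I,v}\rho_Iu_{I,v}v=(0,\beta)\Big\}.\tag{2}$$

In such expressions only jumps of positive rate appear.

### 2.2 Regeneration

The next lemma is needed only for the examples. It is a standard consequence of regeneration (cf. [18]), and a proof is given in the Appendix. The *drift* of a function is its image under the generator.

**Lemma 1** *Consider a local model with one free coordinate. Suppose that a function $V(y)\ge0$ has finite level sets, bounded increments along jumps, and drift at most $-1/2$ outside a finite set. Start at $(o,0)$, and let $\tau$ be the time at which $Y$ first returns to $o$ after leaving it. Let $\nu$ be the number of jumps by time $\tau$, and put $G(\alpha,\lambda)=Ee^{\alpha Z(\tau)-\lambda\tau}$.*

1. *There is $\theta>0$ with $Ee^{\theta(\tau+\nu)}<\infty$.*
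2. *For any such $\theta$ and $R|\alpha|+|\lambda|<\theta$, the inequality $G(\alpha,\lambda)<1$ implies $\Lambda_K(\alpha)\le\lambda$, and $G(\alpha,\lambda)>1$ implies $\Lambda_K(\alpha)\ge\lambda$.*
3. *$\Lambda_K(0)=0$ and $\Lambda_K'(0)=EZ(\tau)/E\tau$, which is the stationary mean velocity of $Z$. In particular, $L_K(0)=0$ if and only if this velocity is zero.*

## 3 Finite Representations for the Local Rate Function

When $K=\emptyset$, (1) is Cramér's formula. We therefore fix $K$ with $d=|K|\ge1$, and put $B_m=\{0,\dots,m\}^K$. Consider numbers $\rho_y\ge0$ and $u_{y,v}\ge0$, with $\rho_y=0$ outside $B_m$, such that

$$\begin{cases}\sum_y\rho_y=1,\\ u_{y,v}=0\ \text{ if }y+\bar v\notin B_m,\\ \sum_v\rho_yu_{y,v}=\sum_v\rho_{y-\bar v}\,u_{y-\bar v,v}\ \text{ for }y\in B_m,\\ \sum_{y,v}\rho_yu_{y,v}\,\hat v=\beta.\end{cases}\tag{3}$$

These say that the rates $u$ keep the constrained queues in the box, that $\rho$ is stationary for them, and that the free queues have velocity $\beta$. Define

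$$L_K^m(\beta)=\inf\Big\{\sum_{y,v}\rho_y\,r(y,v)\,\ell\Big(\frac{u_{y,v}}{r(y,v)}\Big):\ \rho,u\text{ satisfy (3)}\Big\}.$$

This is a finite convex program in the variables $\rho_y$ and $\rho_yu_{y,v}$. Its cost is that of (2), but it balances the flow at each state, whereas (2) only asks that the mean drift vanish.

Let $\varrho_m(\alpha)$ be the spectral radius of the restriction of $M_\alpha$ to $B_m$. The following duality is proved in the Appendix.

**Lemma 2** $L_K^m(\beta)=\sup_\alpha\,[\langle\alpha,\beta\rangle+q-\varrho_m(\alpha)]$.

We can now state the main result.

**Theorem 2** *Assume Conditions 1 and 2. There is an integer $c$, computable from $N$ alone, with the following property. Let*

$$\Gamma=\Big(2RK_0\log\Big(2+\frac{q+|\beta|}{r_*}\Big)\Big)^c.$$

*Then for all $m\ge\Gamma$,*

$$L_K^m(\beta)-\Gamma\,(q+|\beta|)\,m^{-1/(4d)}\ \le\ L_K(\beta)\ \le\ L_K^m(\beta).$$

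**Corollary 1** *Fix $N$. There is an algorithm which, given rational rates, the constant $K_0$, a set $K$, a rational $\beta$ and $\epsilon>0$, computes $L_K(\beta)$ to within $\epsilon$. Its running time is polynomial in $1/\epsilon$, $R$, $K_0$, $q$, $|\beta|$ and the bit length of the input.*

The algorithm is described in the Appendix. The theorem rests on a property of nonnegative matrices that have the same homogeneity as the local models. Fix $\kappa\ge1$. The *weight* of a path is the product of the matrix entries along it, and the weight of a set of paths is the sum of their weights.

**Definition 1** *Let $d+d'\le N$. A kernel of type $(d,d')$ is a nonnegative matrix $P$ on the states $x=(y,z)\in\mathbb Z_+^d\times\mathbb Z^{d'}$ with two properties.*

1. *$P(x,x+v)$ depends on $x$ only through $\{i:y_i=0\}$, and vanishes if $|v|>R$.*
2. *Any state $x$ is joined to any state $x'$ by a path with at most $\kappa|x-x'|$ steps and weight at least $e^{-\kappa|x-x'|}$.*

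*A $\kappa$-Lipschitz function $W:\mathbb R^{d+d'}\to\mathbb R$ is a potential on a set of states if, for each $x$ in that set,*

$$\sum_{x'}P(x,x')e^{W(x')-W(x)}\le1.$$

In this section and the next, $C\ge1$ denotes a number bounded by a polynomial in $R$ and $\kappa$, whose degree and coefficients can be computed from $N$. Its value may change from line to line.

**Proposition 1** *Let $0\le d\le N$ and $\epsilon\in(0,1)$. There is $m_d\le C\epsilon^{-4d}$ such that, if a kernel $P$ of type $(d,0)$ has a potential on $\{|y|\le m_d\}$, then $P^n(0,0)\le e^{C\epsilon n}$ for all $n$.*

The proposition is proved in Section 4. We first show that it implies the theorem.

**Proof of Theorem 2:** Restriction to $B_m$ can only decrease the growth rate of $e^{tM_\alpha}$. Hence $\varrho_m-q\le\Lambda_K$, and Lemma 2 gives $L_K\le L_K^m$.

For the other bound, note that $\varrho_m(0)\le q$. The supremum in Lemma 2 may therefore be restricted to those $\alpha$ for which

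$$\varrho_m(\alpha)\le q+\langle\alpha,\beta\rangle.\tag{4}$$

For $i\notin K$, the local model passes from $(0,0)$ to $(0,\pm e_i)$ in at most $K_0$ jumps. The constrained part of this path is a loop in $B_m$ when $m\ge RK_0$, so $\varrho_m(\alpha)\ge r_*e^{|\alpha|/K_0}$. Put $Q=(q+|\beta|)/r_*$. Using $1+u\le2e^{u/2}$ with $u=|\alpha|/K_0$, we find that (4) implies

$$|\alpha|\le A\doteq2K_0\log(2NK_0Q),\qquad\varrho_m(\alpha)\le NA(q+|\beta|).\tag{5}$$

The second bound also holds when there is no free coordinate.

Fix such an $\alpha$, take $\varrho_m(\alpha)<\varrho\le2NA(q+|\beta|)$, and let $P=M_\alpha/\varrho$. Along a path of the local model from $(y,0)$ to $(y',0)$, the factors $e^{\langle\alpha,\hat v\rangle}$ have product one. Thus $P$ is a kernel of type $(d,0)$ with $\kappa=K_0\log(2NAQ)$.

Let $P_m$ be the restriction of $P$ to $B_m$. The function $f=\sum_nP_m^n\mathbf 1$ is finite and positive, and $P_mf\le f$. If $|y-y'|=1$ and $|y|\le m-\kappa R$, then the path in part 2 of Definition 1 stays in $B_m$, and so $f(y)\ge e^{-\kappa}f(y')$. Hence $\log f$ is $\kappa$-Lipschitz on the states with $|y|\le m-\kappa R$. Any $\kappa$-Lipschitz extension to $\mathbb R^d$ is a potential on $\{|y|\le m-(\kappa+1)R\}$.

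If $c$ is large enough, then for $m\ge\Gamma$ Proposition 1 applies with $\epsilon=Cm^{-1/(4d)}$, and the resulting exponent $C\epsilon$ is at most one. It gives $M_\alpha^n(0,0)\le(\varrho e^{C\epsilon})^n$, and so $\Lambda_K(\alpha)+q\le\varrho e^{C\epsilon}$. Letting $\varrho\downarrow\varrho_m(\alpha)$ and using (5),

$$\Lambda_K(\alpha)\le\varrho_m(\alpha)-q+CNA(q+|\beta|)\,m^{-1/(4d)}.$$

For large $c$ we have $CNA\le\Gamma$. The lower bound now follows from (1) and Lemma 2. □

## 4 Rescaling considerations

This section contains the proof of Proposition 1. We use two operations on a kernel $P$ of type $(d,d')$, both of which preserve $\kappa$.

*Releasing* the coordinate $y_i$ gives the kernel of type $(d-1,d'+1)$ whose rows agree with those of $P$ wherever $y_i\ge1$. It satisfies part 2 of Definition 1 by translation in the direction $e_i$.

*Tilting* by $\alpha\in\mathbb R^{d'}$ gives the kernel

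$$P_\alpha(y,y')=\sum_{z}P\big((y,0),(y',z)\big)e^{\langle\alpha,z\rangle}$$

of type $(d,0)$. It satisfies part 2 because paths from $(y,0)$ to $(y',0)$ are not affected by the tilt.

For real $k\ge1$ let $W_k(x)=kW(x/k)$, which is again $\kappa$-Lipschitz. The *$k$-weight* of a path from $x$ to $x'$ is its weight multiplied by $e^{W_k(x')-W_k(x)}$. The $k$-weight is multiplicative under concatenation. The $n$-step paths from a given state that stay in a set where $W$ is a potential have total $1$-weight at most one. The next lemma gives an approximate version of this for every $k$.

Fix $\epsilon\in(0,1)$. In both lemmas $P$ is a kernel of type $(d,d')$, and $\Omega\subset\mathbb R_+^d\times\mathbb R^{d'}$ is a product of closed intervals.

**Lemma 3** *There is $l_d$, with $1\le l_d\le C\epsilon^{-4d-1}$, for which the following holds. Suppose $W$ is a potential on the states within distance $l_d$ of $\Omega$. Then for all $k\ge1$, $n$ and $x$, the $n$-step paths that start at $x$ and stay in $k\Omega$ have total $k$-weight at most $\exp(C\epsilon n+kl_d)$.*

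**Lemma 4** *Let $d\ge1$, $l=l_{d-1}$ and $a=4Rl/\epsilon$. Suppose $W$ is a potential on the states within distance $l$ of $\Omega$. Then for all $k\ge1$, $n$ and $x$, the $n$-step paths that start at $x$ and stay in $k\Omega\cap\{|y|\ge ka\}$ have total $k$-weight at most $\exp(C\epsilon n+kl)$.*

The three statements are proved together by induction on $d$, for all $\kappa$ at once. Proposition 1 is trivial for $d=0$, since there is only one state. For $d\ge1$, Lemma 3 for $d-1$ implies Lemma 4 for $d$, and this implies Proposition 1 for $d$. Lemma 3 for $d$ then follows from these two, and for $d=0$ from the proposition alone.

**Proof of Lemma 4:** Cut each path into blocks of $b=\lceil kl/\epsilon\rceil$ steps, the last of which may be shorter. At the start of a block, $y_i\ge ka$ for some $i$. Since $Rb\le ka/2$, the block stays in $k\Omega'$, where $\Omega'=\Omega\cap\{y_i\ge a/2\}$.

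Every point within distance $l$ of $\Omega'$ has $y_i\ge a/2-l\ge1$. So on those states $W$ is a potential for the kernel with $y_i$ released, and the block has the same weight under either kernel. By Lemma 3 for $d-1$, the blocks of $j$ steps from a given state have total $k$-weight at most $\exp(C\epsilon j+kl)$. There are at most $n/b+1$ blocks, and $kln/b\le\epsilon n$. □

**Proof of Proposition 1:** Let $d\ge1$, let $l$ and $a$ be as in Lemma 4, and set

$$\theta=\frac{\epsilon}{2\kappa},\qquad h=\Big\lceil\frac{2a}{\theta^2}\Big\rceil,\qquad t_0=\lceil\theta h\rceil,\qquad m_d=Rh+l.$$

Then $m_d\le C\epsilon^{-4d}$. Let $W$ be the given potential. Every facet meets $\{|y|\le m_d\}$ and $W$ is Lipschitz, so all row sums of $P$ are at most $e^{\kappa R}$.

Stop a path $y(\cdot)$ from the origin at the first time $t\ge t_0$ for which $|y(t)|\le\theta t$. Let $S_\tau$ be the total weight of the $\tau$-step paths that are stopped at time $\tau$. We claim that

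$$S_\tau\le e^{C_1\epsilon\tau},\tag{6}$$

where $C_1$ is a constant of the form $C$.

If $\tau\le h$, these paths stay in $\{|y|\le Rh\}$, so their total $1$-weight is at most one. They end within distance $\theta\tau$ of the origin, which gives $S_\tau\le e^{\kappa\theta\tau}$.

If $\tau>h$, put $k=\tau/h$, $\Omega=[0,Rh]^d$ and $t_1=\lceil\theta\tau\rceil$. Note that $t_0\le t_1\le2\theta\tau$ and $t_1<\tau$. The paths stay in $k\Omega$. For $t_1\le t<\tau$ they have not yet been stopped, so

$$|y(t)|>\theta t\ge\theta^2\tau\ge2ka.$$

Also $|y(\tau)|\ge2ka-R\ge ka$. Thus Lemma 4 applies to the part of the path after time $t_1$. The endpoints of that part are at distance at most $Rt_1+\theta\tau$ from each other. Bounding the first $t_1$ steps by the row sums, we obtain

$$S_\tau\le\exp\big(\kappa Rt_1+\kappa(Rt_1+\theta\tau)+C\epsilon\tau+kl\big).$$

Since $kl=\tau l/h\le\epsilon\tau$, this proves (6).

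Now let $\delta=2(C_1+2)\epsilon$. We show by induction on $n$ that $P^n(0,0)\le e^{\delta n}$. For $n<t_0$, loops of length $n$ stay where $W$ is a potential, so $P^n(0,0)\le1$.

For $n\ge t_0$, every loop of length $n$ is stopped at some time $\tau\le n$, at a state $y$ with $|y|\le\theta\tau$. Join $0$ to $y$ by a path as in Definition 1. It has $j\le\kappa\theta\tau\le\tau/2$ steps, so the induction hypothesis gives

$$P^{n-\tau}(y,0)\le e^{\kappa\theta\tau}P^{n-\tau+j}(0,0)\le e^{\epsilon\tau+\delta(n-\tau/2)}.$$

Combining this with (6),

$$P^n(0,0)\le e^{\delta n}\sum_{\tau\ge t_0}e^{-\epsilon\tau}\le e^{\delta n}\,\frac2\epsilon\,e^{-\epsilon t_0}\le e^{\delta n}.$$

The last step uses $t_0\ge2a/\theta\ge16/\epsilon^2$. □

**Proof of Lemma 3:** Let $a$ be as in Lemma 4 if $d\ge1$, and let $a=0$ if $d=0$. Let $m\le C\epsilon^{-4d}$ be at least $R$, at least $2a$, and at least the value of $m_d$ that Proposition 1 gives for $2\kappa$. Put $s=C_2m/\epsilon$, where $C_2\ge1$ is chosen below. We will take $l_d\ge\max(2s,l_{d-1})$, with $l_{-1}=0$.

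Call the states of $k\Omega$ with $|y|\le2ka$ the *core*. The main step is to show that, for $x=(y,z)$ and $x'=(y',z')$ in the core,

$$P^n(x,x')\,e^{W_k(x')-W_k(x)}\le\exp(C\epsilon n+Cks).\tag{7}$$

We smooth $W$ in the free directions. (If $d'=0$, no smoothing or tilting is needed in what follows.) Fix a smooth probability density $\chi$ supported in the unit ball of $\mathbb R^{d'}$, and let $\varphi$ be the convolution of $s^{-d'}\chi(\cdot/s)$ with the indicator of $[0,1]^{d'}$. Then $\varphi$ vanishes outside the ball of radius $2s$, and its derivatives of order $j\le2$ are bounded by $Cs^{-d'-j}$. Moreover $\sum_{\zeta\in\mathbb Z^{d'}}\varphi(\zeta-w)=1$ for every real $w$. Define

$$\widetilde W(u,w)=\sum_{\zeta\in\mathbb Z^{d'}}\varphi(\zeta-w)\,W(u,\zeta).$$

Then $|\widetilde W-W|\le2\kappa s$, and $\widetilde W$ is $\kappa$-Lipschitz in $u$. The gradient $\nabla_w\widetilde W$ is $(C/s)$-Lipschitz in $(u,w)$. In the variable $u$ this is immediate. In the variable $w$ it follows on subtracting the constant $W(u,w)$ inside the sum for the second derivatives.

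By the mean value theorem there is a point $w^*$ on the segment from $z/k$ to $z'/k$ such that $\alpha=\nabla_w\widetilde W(0,w^*)$ satisfies

$$\langle\alpha,z'-z\rangle=k\big[\widetilde W(0,z'/k)-\widetilde W(0,z/k)\big].$$

Since $x$ and $x'$ are in the core, it follows that

$$\big|\langle\alpha,z'-z\rangle-W_k(x')+W_k(x)\big|\le Cks.\tag{8}$$

Let $u\in\mathbb Z_+^d$ with $|u|\le m$. The point $(y/k,w^*)$ belongs to $\Omega$, so every state $(u,\zeta)$ with $|\zeta-w^*|\le2s$ lies within distance $2s$ of $\Omega$. Average the potential inequality at these states with the weights $\varphi(\zeta-w^*)$. Since $P$ is translation invariant in the free directions, Jensen's inequality gives

$$\sum_vP\big((u,0),(u,0)+v\big)\exp\big[\widetilde W(u+\bar v,w^*+\hat v)-\widetilde W(u,w^*)\big]\le1.$$

Put $U=\widetilde W(\cdot,w^*)$. By the Lipschitz bound on the gradient, for $|v|\le R$,

$$\big|\widetilde W(u+\bar v,w^*+\hat v)-U(u+\bar v)-\langle\alpha,\hat v\rangle\big|\le Cm/s.$$

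We choose $C_2$ so that the right side is at most $\epsilon$. Then $U$ is a potential on $\{|u|\le m\}$ for $e^{-\epsilon}P_\alpha$, which is a kernel of type $(d,0)$ with constant $2\kappa$. Proposition 1 gives $P_\alpha^n(0,0)\le e^{C\epsilon n}$ for all $n$. Joining $0$ to $y$ and $y'$ to $0$, we get

$$P^n(x,x')\,e^{\langle\alpha,z'-z\rangle}\le P_\alpha^n(y,y')\le\exp(C\epsilon n+Cka).$$

Together with (8), this proves (7).

Now consider the $n$-step paths from a given state that stay in $k\Omega$. Those that avoid the core are covered by Lemma 4. Split each of the others at its first and last visits to the core. The two outer parts either have no steps or stay in $\{|y|\ge2ka-R\}\subset\{|y|\ge ka\}$, so Lemma 4 applies to them. For the middle part we use (7).

There are at most $(n+1)^2$ choices for the two times. Given the start of the middle part, there are at most $(2Rn+1)^N$ choices for its end. These polynomial factors are bounded by $\exp(\epsilon n+C/\epsilon)$. Since $1/\epsilon$ and $l_{d-1}$ are at most $s$, the total $k$-weight is at most $\exp(C\epsilon n+Cks)$. The lemma follows with $l_d=Cs$. □

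## 5 Examples

In this section we construct networks that limit any improvement of Theorem 2 and Corollary 1. In each case we describe a local model. The full model is obtained by requiring the free coordinates to be nonnegative and deleting the jumps that would violate this. Constants $C$ now depend only on the dimension.

A *counter machine* has finitely many states and finitely many nonnegative counters. Depending on its state and on which counters are zero, it changes state and adds $-1$, $0$ or $1$ to one counter. Following [10], we represent a configuration by a vector with one coordinate for each counter and one for each state. The coordinate of the current state equals 1 and the other state coordinates equal 0. A step of the machine then adds a vector that depends only on the facet. On facets where several state coordinates are positive, the machine does nothing.

### 5.1 Programs with restarts

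A *program* is a Markov chain on $\mathbb Z_+^D$ that takes steps at rate one. The law of a step depends only on the facet, and a step increases the sum of the coordinates by at most 8. A program also has an *output* $\omega(x)\in\{-1,0,1\}$ that depends only on the facet. If $\xi(t)$ is the program started at the origin, we put

$$J(\eta)=\int_0^\infty e^{-\eta t}\,E\,\omega(\xi(t))\,dt.$$

Given $0<\eta,\eta'\le1$, we build a local model with constrained part $(x,w)\in\mathbb Z_+^{D+1}$ and one free coordinate $z$. It has the following events.

- If $w=0$, then $x$ runs the program, and $z$ jumps by $\omega(x)$ at rate 1.
- If $w>0$, then at rate 1 the first positive coordinate of $(x,w)$ decreases by one.
- *Restarts* occur at rate $\eta$, and replace $w$ by $\max(w,1)$.
- There are $2(D+1)$ kinds of *error*, each occurring at rate $\eta'$. Each adds $1$ or $-1$ to one coordinate of $(x,w)$, and has no effect if the result would be negative.
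- In addition, $z$ jumps by $1$ and by $-1$, each at rate 1.

Conditions 1 and 2 hold, the latter because of the last two items. We use the notation of Lemma 1 with $o=(0,\dots,0,1)$.

**Lemma 5** *If $\eta'\le\eta/C$, then Lemma 1 applies, and*

$$E\exp\big(\eta^2(\tau+\nu)/C\big)\le C,\qquad|EZ(\tau)-J(\eta)|\le C\eta^{-3}\sqrt{\eta'}.$$

**Proof:** Let $V=\sum_ix_i+w+(10/\eta)\mathbf 1\{w=0\}$. When $w=0$, its drift is at most $8+\eta-10+(D+1)\eta'$. At any other state except $o$, its drift is at most $-1+(D+1)\eta'+10\eta'/\eta$. Both are at most $-1/2$.

The increments of $V$ are at most $C/\eta$. So for $\theta=\eta^2/C$, the drift of $e^{\theta V}$ is at most $-(\theta/4)e^{\theta V}$ away from $o$. Just after leaving $o$ we have $V\le C/\eta$, and hence $Ee^{\theta\tau/4}\le C$. The bound for $\nu$ follows as in the proof of Lemma 1. The same estimates hold when $\eta'=0$.

Without errors, a cycle consists of a run of the program from the origin until the first restart, followed by emptying. In that case $EZ(\tau)=J(\eta)$. Couple the models with and without errors until the first error. They differ during the cycle with probability at most $C\eta'E\tau\le C\eta'\eta^{-2}$. In both models $EZ(\tau)^2\le C\eta^{-4}$, so the Cauchy–Schwarz inequality gives the second bound. □

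Our first application concerns the existence of a formula. An *o-minimal structure* on the real field is a collection of subsets of the spaces $\mathbb R^n$, called definable, with the following properties [5]. It contains the semialgebraic sets, it is closed under Boolean operations, products and projections, and its subsets of $\mathbb R$ are finite unions of points and intervals. A function is definable if its graph is.

By Wilkie's theorem [22], there is such a structure in which $\exp$ is definable. It contains every function given by a finite expression in real constants, arithmetic operations, $\exp$, $\log$, case distinctions, and infima or suprema over finitely many real variables. This includes (2), each $L_K^m$, and the formulas of [3].

**Theorem 3** *There is a network in $\mathbb Z_+^7$, with integer rates and satisfying Conditions 1 and 2, for which one of the functions $L_K$ is not definable in any o-minimal structure.*

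**Proof:** Take $D=3$ and the following deterministic program.

- If $x_3=0$, the output is $1$. The step is $(-1,9,0)$ if $x_1>0$, and $(0,1,1)$ otherwise.
- If $x_3>0$, the output is $-1$. The step is $(9,-1,0)$ if $x_2>0$, and $(0,0,-1)$ otherwise.

Started at the origin, the program passes through phases $j=0,1,\dots$ with output $(-1)^j$. Phase $j$ lasts $u_j+1$ steps, where $u_0=0$, $u_1=1$ and $u_{j+1}\in\{9u_j,9u_j+1\}$. If phase $j$ begins after $T_j$ steps, then $T_{j+1}/T_j\to9$.

The number $\eta J(\eta)$ is the expected output after $T$ steps, where $P(T\ge t)=(1+\eta)^{-t}$. For $\eta_j=1/(3T_j)$, the probability that $T_j\le T<T_{j+1}$ tends to $e^{-1/3}-e^{-3}>1/2$. Hence $J(\eta_j)$ has sign $(-1)^j$ for large $j$.

We now turn the parameters into tilts. Take the model with $\eta=\eta'=1$, and add two free coordinates $z_1,z_2$. Each of them jumps by $1$ and by $-1$ at rate 1. In addition, $z_1$ increases by one at every restart and $z_2$ increases by one at every error, including those with no other effect. The resulting network has dimension seven and satisfies Conditions 1 and 2.

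Restarts and errors occur at rates that do not depend on the state. Comparing the matrices $M_\alpha$ therefore gives

$$\Lambda_K(\alpha_0,\alpha_1,\alpha_2)=\Lambda^{\eta,\eta'}(\alpha_0)+(\eta-1)+8(\eta'-1)+2\cosh\alpha_1+2\cosh\alpha_2-4.$$

Here $\eta=e^{\alpha_1}$, $\eta'=e^{\alpha_2}$, and $\Lambda^{\eta,\eta'}$ is the function (1) for the model of Lemma 5.

Suppose $L_K$ is definable. Then so is its conjugate $\Lambda_K$, and so is the set of $\alpha_1$ such that $\partial\Lambda_K/\partial\alpha_0(0,\alpha_1,\alpha_2)$ exists and is positive for all sufficiently negative $\alpha_2$. By Lemmas 1 and 5, for large $j$ this set contains $\log\eta_j$ exactly when $j$ is even. It is therefore not a finite union of points and intervals, a contradiction. □

The second application shows that the dependence on $\epsilon$ in Corollary 1 is unlikely to be replaced by a polylogarithmic one.

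**Theorem 4** *There is a class of networks satisfying Conditions 1 and 2, with fixed $N$, $K$, $R$ and $K_0$, with bounded $q$ and with rational rates, for which the following holds. If $L_K(\beta)$ can be computed to within $\epsilon$ in time polynomial in $\log(1/\epsilon)$ and the bit length of the rates and of $\beta$, then P = PSPACE.*

**Proof:** The truth of quantified Boolean formulas is PSPACE-complete [21], and can be decided in linear space. Encode an instance as a self-delimiting binary string $\sigma$ of length $n$, and let $p$ be the binary fraction $0.\sigma1$. Any number at distance less than $2^{-n-1}$ from $p$ has an expansion that begins with $\sigma$.

The program has two stages. The first runs while all state coordinates are zero. At each step it ends with probability $2^{-4n}$, by setting the initial state of a counter machine. Otherwise it increases the first counter with probability $p$, and the second with probability $1-p$. With probability tending to one, this stage lasts between $2^{3n}$ and $2^{5n}$ steps. By Chebyshev's inequality, with probability tending to one the ratio of the first counter to the sum of the two then determines $\sigma$.

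In the second stage a fixed counter machine reads $\sigma$ from this ratio and decides the instance. This takes $2^{O(n)}$ steps, since a computation in space $O(n)$ can be simulated in that time with a fixed number of counters [9]. The machine then remains in a state with output $1$ if the instance is true and $-1$ if it is false. All other outputs are zero.

Let $\eta=2^{-c_1n}$ for a large fixed integer $c_1$, and let $\eta'=\eta^8$. The rates have $O(n)$ bits. As $n\to\infty$, the number $\eta J(\eta)$ differs from the correct output by $o(1)$. By Lemma 5, for large $n$ the mean $EZ(\tau)$ has the correct sign and modulus at least one. Taylor's formula and the same lemma give

$$G(\eta^5,\pm\eta^8)=1+\eta^5EZ(\tau)+O(\eta^6).$$

By Lemma 1, $\Lambda_K(\eta^5)\ge\eta^8$ for true instances and $\Lambda_K(\eta^5)\le-\eta^8$ for false ones.

Finally, $\Lambda_K(\alpha)=\max_\beta[\alpha\beta-L_K(\beta)]$. Since $e^{|\alpha|}-q\le\Lambda_K(\alpha)\le qe^{|\alpha|}$, for $|\alpha|\le1$ the maximum is attained in a fixed interval, on which the concave objective is uniformly Lipschitz. Ternary search thus finds $\Lambda_K(\eta^5)$ to within $\eta^8/2$, using $O(n)$ evaluations of $L_K$ with accuracy $2^{-O(n)}$. The assumed algorithm would then decide the instance in polynomial time. □

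### 5.2 A network that cancels its errors

Whether the bound (2) is tight was raised as a question in [3]. The last example shows that no procedure can answer it for a given network and velocity.

**Theorem 5** *There is a dimension $N$ with the following property. Let $K=\{1,\dots,N-1\}$. No algorithm decides, for networks in $\mathbb Z_+^N$ with rational rates that satisfy Conditions 1 and 2, whether $L_K(0)=0$. The same is true of the question whether $L_K(0)=\underline L_K(0)$.*

**Proof:** There is a counter machine for which it is undecidable whether it halts when started with $M$ in its first counter and zero in the others [17]. Represent its configurations in $\mathbb Z_+^D$, and let $x^0,x^1,\dots$ be its run on input $M$. The run ends if the halting state is reached. No $x^t$ is the origin.

Let $\Phi$ be the transition matrix on $\mathbb Z_+$ that sends $w$ to $(w-1)^++\xi$, where $\xi=0$ with probability $3/4$ and $\xi=2$ with probability $1/4$. Its stationary law $g$ has $g(0)=1/2$. Rows 0 and 1 of $\Phi$ are equal, so the signed measure $\sigma=\delta_1-\delta_0$ satisfies

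$$\sigma\Phi=0.\tag{9}$$

The local model has constrained part $(x,w)\in\mathbb Z_+^{D+1}$ and a free coordinate $z$. Its events are as follows.

- *Steps.* If exactly one state coordinate is positive, and it is not the halting one, the machine takes a step at rate 1. The value of $w$ is unchanged.
- *Loading.* If $x=0$, then at rate $1/(M+1)$ the state jumps to $(x^0,\max(w,1))$.
- *Errors.* Each $x_i$ increases by one at rate 1, and decreases by one at rate $4D+8$ if it is positive. Errors that leave $x$ unchanged occur at rate $D+4$. At every error, $w$ makes a transition according to $\Phi$.
- *Output.* The coordinate $z$ jumps by $1$ and by $-1$, each at rate 1. When the halting coordinate of $x$ is positive, $z$ has a further jump at rate 1, which is $1$ if $w=0$ and $-1$ if $w>0$.

Condition 1 is clear. For Condition 2, note that errors move $x$ by unit vectors and change $w$ by at most two. A bounded number of errors that leave $x$ unchanged can then move $w$ to any nearby value.

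Let $V=\sum_ix_i+w$. If $x=0$ and $w>0$, its drift is $D+1-(2D+4)/2=-1$. If $x$ has $j\ge1$ positive coordinates, its drift is at most $2D+3-(2D+4)j\le-1$. Hence Lemma 1 applies, and $(x,w)$ has a unique stationary law.

We compute this law. The component $x$ is a Markov chain by itself, with a stationary law $\pi$. Let $\gamma(x)\ge2$ be the total rate of steps, loading and errors at $x$, and put

$$h=b\sum_t\frac{\delta_{x^t}}{\gamma(x^0)\cdots\gamma(x^t)},\qquad b=\frac{\pi(0)}{2(M+1)}.$$

We claim that the stationary law is $\pi\otimes g+h\otimes\sigma$.

Steps and errors preserve $g$, while loading changes $g$ into $g+\sigma/2$. So the adjoint of the generator maps $\pi\otimes g$ to $b\,\delta_{x^0}\otimes\sigma$. Next consider $h\otimes\sigma$. Mass leaves $x$ at rate $\gamma(x)$. Loading contributes nothing because $h(0)=0$, and by (9) errors contribute no incoming mass. Steps carry mass from $x^t$ to $x^{t+1}$. The sum defining $h$ therefore telescopes, and the image of $h\otimes\sigma$ is $-b\,\delta_{x^0}\otimes\sigma$. Thus $\pi\otimes g+h\otimes\sigma$ is a finite invariant signed measure of total mass one, which proves the claim.

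Since $g(0)=1/2$, the mean velocity of $z$ under $\pi\otimes g$ is zero. The stationary velocity is therefore $-2$ times the mass that $h$ gives to halting configurations. This mass is zero exactly when the machine does not halt. By Lemma 1, $L_K(0)=0$ if and only if the machine does not halt on input $M$.

It remains to show that $\underline L_K(0)=0$ for every $M$. In (2) take $u=r$, and let $\rho$ be the facet probabilities under $\pi\otimes g$. The mean drifts of $x$ and $z$ are zero, and that of $w$ is positive because of loading. Now move weight from the facet $\{x=0,w=0\}$ to the facet $\{x=0,w>0\}$. The drifts of $x$ and $z$ do not change. Once all of this weight has been moved, the drift of $w$ is negative. At an intermediate point all drifts vanish, so the infimum in (2) is zero. □

## 6 Appendix

**Proof of Lemma 1:** For small $\theta_1>0$, Taylor's formula shows that the drift of $e^{\theta_1V}$ is at most $-(\theta_1/4)e^{\theta_1V}$ outside the finite set. The hitting time of that set thus has an exponential moment, and by irreducibility so does $\tau$. Jumps occur at rate at most $q$, so $E\exp(2\theta\nu-q(e^{2\theta}-1)\tau)\le1$. Part 1 follows from the Cauchy–Schwarz inequality.

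Decomposing at successive returns to $o$ gives

$$\int_0^\infty e^{-\lambda t}\,\mathcal P^t(\alpha;o,o)\,dt=H\sum_{n\ge0}G(\alpha,\lambda)^n.$$

Here $H$ is the expected integral of $e^{\alpha Z(t)-\lambda t}$ up to the first exit from $o$. It is positive and finite when $R|\alpha|+|\lambda|<\theta$. The function $\mathcal P^t(\alpha;o,o)$ is supermultiplicative in $t$, so the upper limit in (1) is a limit. The integral is therefore finite for $\lambda>\Lambda_K(\alpha)$ and infinite for $\lambda<\Lambda_K(\alpha)$. This proves part 2.

Near $\alpha=0$, it follows that $\Lambda_K(\alpha)$ is the root of $G(\alpha,\lambda)=1$. Part 3 then follows from the implicit function theorem and the renewal reward theorem. □

**Proof of Lemma 2:** Use the variables $\rho_y$ and $\mu_{y,v}=\rho_yu_{y,v}$, with the cost taken to be infinite if $\rho_y=0<\mu_{y,v}$. The cost is then convex and has compact level sets. Let $\Psi(b,\beta)$ be the optimal value when the balance equations in (3) are replaced by the requirement that inflow minus outflow at $y$ equal $b_y$. The function $\Psi$ is proper, convex and lower semicontinuous.

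Since $\sup_{u\ge0}[pu-r\ell(u/r)]=r(e^p-1)$, the conjugate of $\Psi$ is

$$\Psi^*(W,\alpha)=\max_{y\in B_m}\sum_{y'\in B_m}M_\alpha(y,y')e^{W(y')-W(y)}-q.$$

By the Collatz–Wielandt formula, $\inf_W\Psi^*(W,\alpha)=\varrho_m(\alpha)-q$. The lemma follows from $L_K^m(\beta)=\Psi(0,\beta)=\Psi^{**}(0,\beta)$. □

**Proof of Corollary 1:** Choose $m$ so that the error in Theorem 2 is at most $\epsilon/3$. (For $K=\emptyset$ no truncation is needed.) For fixed $N$, the cardinality of $B_m$ is polynomial in the stated parameters.

By (5), the supremum in Lemma 2 is attained in $\{|\alpha|\le A\}$, at a point where $\varrho_m\le NA(q+|\beta|)$. The function $\log\varrho_m$ is $NR$-Lipschitz in $\alpha$. It therefore suffices to maximize over a grid of polynomial size, with a further error of $\epsilon/3$.

At each grid point, approximate the entries of the restricted matrix by rationals with small relative error. The spectral radius is monotone and homogeneous in the entries, so polynomially many bits suffice. A number $\varrho$ exceeds the spectral radius of a finite nonnegative matrix $M$ if and only if $(\varrho-M)f=\mathbf 1$ has a unique solution and that solution is positive. Bisection with this test finds $\varrho_m(\alpha)$ to within $\epsilon/3$ in polynomial time. □

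## References

[1] M. Alanyali and B. Hajek. On large deviations of Markov processes with discontinuous statistics. *Ann. Appl. Probab.* 8 (1998), 45–66.

[2] K. S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. *Ann. Probab.* 25 (1997), 30–55.

[3] R. Atar and P. Dupuis. Large deviations and queueing networks: methods for rate function identification. *Stochastic Process. Appl.* 84 (1999), 255–296.

[4] V. M. Blinovskii and R. L. Dobrushin. Process level large deviations for a class of piecewise homogeneous random walks. In *The Dynkin Festschrift*, 1–59. Birkhäuser, 1994.

[5] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

[6] P. Dupuis and R. S. Ellis. The large deviation principle for a general class of queueing systems, I. *Trans. Amer. Math. Soc.* 347 (1995), 2689–2751.

[7] P. Dupuis, R. S. Ellis and A. Weiss. Large deviations for Markov processes with discontinuous statistics, I: General upper bounds. *Ann. Probab.* 19 (1991), 1280–1297.

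[8] E. Seneta. *Non-negative Matrices and Markov Chains*, 2nd ed. Springer, 1981. (General reference for the facts on nonnegative matrices used above.)

[9] P. C. Fischer, A. R. Meyer and A. L. Rosenberg. Counter machines and counter languages. *Math. Systems Theory* 2 (1968), 265–283.

[10] D. Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. *Math. Oper. Res.* 27 (2002), 272–293.

[11] D. Gamarnik. On the undecidability of computing stationary distributions and large deviation rates for constrained random walks. *Math. Oper. Res.* 32 (2007), 257–265.

[12] I. Ignatiouk-Robert. Large deviations of Jackson networks. *Ann. Appl. Probab.* 10 (2000), 962–1001.

[13] I. Ignatiouk-Robert. Sample path large deviations and convergence parameters. *Ann. Appl. Probab.* 11 (2001), 1292–1329.

[14] I. Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. *Ann. Probab.* 33 (2005), 1479–1508.

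[15] I. A. Ignatyuk, V. A. Malyshev and V. V. Scherbakov. Boundary effects in large deviation problems. *Russian Math. Surveys* 49 (1994), 41–99.

[16] M. Lelarge. Sample path large deviations for queueing networks with Bernoulli routing. arXiv:math/0602130.

[17] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[18] P. Ney and E. Nummelin. Markov additive processes I. Eigenvalue properties and limit theorems. *Ann. Probab.* 15 (1987), 561–592.

[19] A. A. Puhalskii. The action functional for the Jackson network. *Markov Process. Related Fields* 13 (2007), 99–136.

[20] A. A. Puhalskii. Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks. arXiv:2611.12283.

[21] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *Proc. 5th ACM Symposium on Theory of Computing* (1973), 1–9.

[22] A. J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9 (1996), 1051–1094.

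*Mathematics Subject Classification.* Primary 60F10, 60K25; Secondary 03C64, 03D35, 68Q17.
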